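\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\absol}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\title[Sharp extension for quadratic surfaces via null planes]{A short proof of the sharp $L^2\to L^4$ extension inequality for quadratic surfaces in finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ronda recently found the best constant in the $L^2\to L^4$ extension inequality for the spheres without lines and the punctured cones in $\F_q^3$, $q$ odd, and showed that maximizers have constant modulus. We derive both results from one elementary identity, whose main term is a sum of squares indexed by the planes parallel to a tangent plane of the cone. The proof uses no Gauss sums and does not depend on $q$ modulo $4$. The same identity shows that constants are maximizers on the cone with its origin, which answers a question of Ronda.
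\end{abstract}

\maketitle

\section{Introduction}
The Fourier restriction problem over finite fields was posed by Mockenhaupt and Tao \cite{MT04}, who proved, among other things, $L^2\to L^4$ extension estimates for the paraboloid and the cone in dimension three. In euclidean space, several estimates of this kind are known with their best constants, notably through the work of Foschi on paraboloids and cones \cite{Fo07} and on the $2$-sphere \cite{Fo15}.

The first best constants over finite fields are due to Gonz\'alez-Riquelme and Oliveira e Silva \cite{GO24}. Their results cover the parabola, the paraboloids in $\F_q^3$, and a punctured cone in $\F_q^4$ for $q\equiv3\pmod 4$. The other punctured cones in $\F_q^4$ were treated by Gonz\'alez-Riquelme and Ismoilov \cite{GI25}. For the moment curve, see \cite{BC26} and the references there.

Spheres and cones in $\F_q^3$ are the subject of a recent paper of Ronda \cite{Ro26}. His proof evaluates the convolution of the surface measure with itself by Gauss sums, separates $q\equiv1$ from $q\equiv3\pmod4$ for each surface, and relies on three further counting formulas, also obtained from character sums. In this note we give a short, self-contained proof of his two theorems, and we settle a case that he left open.

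\subsection{Fourier analysis on finite fields}
Let $q$ be a power of an odd prime and let $\chi$ be a non-principal additive character of $\F_q$. A nonempty set $\cS\subset\F_q^3$ carries its normalized counting measure $\sigma$, and the extension of $f:\cS\to\C$ is
\[
(f\sigma)^\vee(x)=\frac1{\absol{\cS}}\sum_{a\in\cS}f(a)\chi(a\cdot x),\qquad x\in\F_q^3.
\]
Norms in $x$ are taken with respect to counting measure $dx$. We look for the least $C$ such that
\begin{equation}\label{eq:ext}
\norm{(f\sigma)^\vee}_{L^4(\F_q^3,dx)}^4\leq\frac{q^3}{\absol{\cS}^2}\,C\,\norm{f}_{L^2(\cS,d\sigma)}^4
\qquad\text{for all }f:\cS\to\C.
\end{equation}
A \emph{maximizer} is a nonzero $f$ that gives equality for this least $C$.

Fix a non-degenerate quadratic form $Q$ on $\F_q^3$, and let $\det(Q)$ be the determinant of its symmetric matrix. For $j\in\F_q$ put
\[
\cS^2_j:=\{a\in\F_q^3:Q(a)=j\},\qquad \cS^2_\times:=\cS^2_0\setminus\{0\}.
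\]

\subsection{Sharp spheric extension}
The first statement is \cite[Theorem 1.2]{Ro26}.

\begin{theorem}\label{thm:sphere}
Suppose that $j\neq0$ and that $-j\det(Q)$ is not a square. For $\cS=\cS^2_j$, the least constant in \eqref{eq:ext} is
\[
C=q+1-\frac{3q}{\absol{\cS^2_j}}.
\]
Nonzero constant functions are maximizers, and every maximizer has constant modulus.
\end{theorem}

\subsection{Sharp conic extension}
The second statement is \cite[Theorem 1.4]{Ro26}.

\begin{theorem}\label{thm:cone}
For $\cS=\cS^2_\times$, the least constant in \eqref{eq:ext} is
\[
C=q+1-\frac{3q-4}{\absol{\cS^2_\times}}.
\]
Nonzero constant functions are maximizers, and every maximizer has constant modulus.
\end{theorem}

Whether constants remain maximizers when the origin is put back is left open in \cite[\S1.3]{Ro26}. For the cones over prime fields in dimension four studied in \cite[Theorem 1.6]{GO24}, they do not. In dimension three they do.

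\begin{theorem}\label{thm:full}
For $\cS=\cS^2_0$, the least constant in \eqref{eq:ext} is $C=q+1-1/q$. Nonzero constant functions are maximizers, and every maximizer has constant modulus.
\end{theorem}

\subsection{Overview of the proofs}
For $u\in\F_q^3$ and $f:\cS\to\C$, let
\[
P(u):=\{(a,b)\in\cS\times\cS:a-b=u\},\qquad
\cE(f):=\sum_{u\in\F_q^3}\Biggl|\sum_{(a,b)\in P(u)}f(a)\overline{f(b)}\Biggr|^2.
\]
Expanding $\absol{(f\sigma)^\vee}^2$ and using the orthogonality of characters gives $\norm{(f\sigma)^\vee}_{L^4}^4=q^3\absol{\cS}^{-4}\cE(f)$. Thus \eqref{eq:ext} is the same inequality as
\begin{equation}\label{eq:energy}
\cE(f)\leq C\Bigl(\sum_{a\in\cS}\absol{f(a)}^2\Bigr)^2.
\end{equation}

For $f\geq0$, the Cauchy--Schwarz inequality on each set $P(u)$ bounds $\cE(f)$ by a quadratic form in $f^2$ with kernel $\absol{P(a-b)}$. The difficulty is that this kernel oscillates between $q-1$ and $q+1$. Our main observation is that, for linearly independent $a,b\in\cS$,
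\[
\absol{P(a-b)}=q+1-\absol{\{\text{null planes containing $a$ and $b$}\}},
\]
where a null plane is a translate of a tangent plane of the cone $\cS^2_0$. The oscillating part of the form is therefore minus a sum of squares, and there is no need to know which pairs $(a,b)$ give which value. Sections \ref{sec:prelim} and \ref{sec:conv} turn this into an identity for $\cE(f)$. After the symmetrization in Section \ref{sec:sym}, the inequalities follow in Sections \ref{sec:sphere} and \ref{sec:cone}; the punctured cone needs one additional estimate, on a single line. Section \ref{sec:max} treats the cases of equality.

Several ingredients are borrowed. The plan of symmetrizing and then passing to a quadratic form in $f^2$ is Foschi's \cite{Fo15}. Antipodal symmetrization comes from \cite{CS12,Fo15} and was used over finite fields in \cite{GI25,Ro26}. Cauchy--Schwarz on the fibers of a convolution appears in \cite{MT04,Fo07,GO24}, and the splitting of a cone into punctured lines in \cite{GO24,Ro26}. Counting the points of a conic by the chords through one of them is classical. Finally, the oscillation above is that of the quadratic character of $Q(a-b)$, a kernel studied by Fourier methods, in connection with distance sets, in \cite{KPP21}. What is added here is the use of null planes in the sharp problem (Proposition \ref{prop:identity}) and the estimate on a line (Lemma \ref{lem:line}).

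\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $\cS$ is one of the three surfaces above: the \emph{sphere} of Theorem \ref{thm:sphere}, the \emph{punctured cone} $\cS^2_\times$, or the \emph{full cone} $\cS^2_0$. For the two cones we set $j=0$.

Let $B$ be the symmetric bilinear form with $B(a,a)=Q(a)$; orthogonality refers to $B$. We write $a\parallel b$ if $a$ and $b$ are linearly dependent. A \emph{null line} is a one-dimensional subspace $\ell$ on which $Q$ vanishes. A \emph{null plane} is a translate of $\ell^\perp$ for some null line $\ell$, and sums over $\Pi$ run over all null planes. For a function $g$ on $\cS$ and $A\subset\F_q^3$, we write $g(A):=\sum_{a\in A\cap\cS}g(a)$.

\subsection{Null planes}

\begin{lemma}\label{lem:planes}
There are exactly $q+1$ null lines. For each null line $\ell$:
\begin{enumerate}
\item[(i)] every translate of $\ell^\perp$ other than $\ell^\perp$ contains exactly $q$ points of $\cS$;
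\item[(ii)] $\ell^\perp$ is disjoint from the sphere, and $\ell^\perp\cap\cS^2_0=\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
A null line exists: in a basis where $Q=\alpha_1x^2+\alpha_2y^2+\alpha_3z^2$, the sets $\{\alpha_1x^2:x\in\F_q\}$ and $\{-\alpha_2y^2-\alpha_3:y\in\F_q\}$ have $(q+1)/2$ elements each, so they meet.

Let $\ell=\F_qv$ be any null line. Choose $w$ with $B(v,w)=1$; after subtracting a multiple of $v$, we have $Q(w)=0$. If $e\neq0$ is orthogonal to $v$ and $w$, then $v,w,e$ is a basis and
\[
Q(xv+yw+ze)=2xy+\gamma z^2,
\]
where $-\gamma$ is $\det(Q)$ times a nonzero square. The translates of $\ell^\perp$ are the planes on which $y$ is constant. If $y\neq0$, the equation $Q=j$ determines one $x$ for each $z$, which gives (i). If $y=0$, it reads $\gamma z^2=j$, which gives (ii). In particular $\absol{\cS^2_0}=q^2$, so the number of null lines is $(q^2-1)/(q-1)=q+1$.
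\end{proof}

The lemma gives the first row of the following table. The other two rows define constants $\rho$ and $\kappa$.
\[
\begin{array}{c|ccc}
 & \text{sphere} & \text{punctured cone} & \text{full cone}\\ \hline
\absol{\cS} & q^2-q & q^2-1 & q^2\\
\rho & q^2+q & q^2+q-1 & q^2+q\\
\kappa & q & 2 & 0
\end{array}
\]

\begin{lemma}\label{lem:CS}
If $g:\cS\to[0,\infty)$ and $M=g(\cS)$, then
\[
\sum_\Pi g(\Pi)^2\geq\frac{\rho}{\absol{\cS}}M^2,
\]
with equality if and only if $g(\Pi)=M\absol{\Pi\cap\cS}/\absol{\cS}$ for every null plane $\Pi$.
\end{lemma}

\begin{proof}
A point $a\in\cS$ lies in $q+1$ null planes. By Lemma \ref{lem:planes}, each of them contains $q$ points of $\cS$, except that on the punctured cone exactly one of them contains $q-1$. Hence $\sum_{\Pi\ni a}\absol{\Pi\cap\cS}=\rho$, and so
\[
\sum_\Pi\absol{\Pi\cap\cS}\,g(\Pi)=\rho M,\qquad \sum_\Pi\absol{\Pi\cap\cS}^2=\rho\absol{\cS}.
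\]
Now apply the Cauchy--Schwarz inequality to the first sum.
\end{proof}

\section{Convolutions}\label{sec:conv}
Let $\tau(u)$ be the number of null lines orthogonal to $u$. Then $\tau(a-b)$ is the number of null planes containing both $a$ and $b$, and $\tau(0)=q+1$.

\begin{lemma}\label{lem:count}
For distinct $a,b\in\cS$,
\[
\absol{P(a-b)}=
\begin{cases}
q+1-\tau(a-b),&\text{if }a\nparallel b,\\
q+1-\tau(a-b)-\kappa,&\text{if }a\parallel b.
\end{cases}
\]
\end{lemma}

\begin{proof}
Put $u=a-b$, and suppose first that $\cS$ is the sphere or the full cone. For $c\in\cS$, the condition $c-u\in\cS$ says that $2B(c,u)=Q(u)$, and $c=a$ satisfies it. Thus $\absol{P(u)}$ is the number of points of $\cS$ in the plane $a+u^\perp$. This plane is the union of the $q+1$ lines $a+\F_qv$ with $0\neq v\in u^\perp$, and on such a line
\begin{equation}\label{eq:chord}
Q(a+tv)-j=t\bigl(2B(a,v)+tQ(v)\bigr).
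\end{equation}

If $a\nparallel b$, exactly one of the $q+1$ directions has $B(a,v)=0$, namely the one orthogonal to both $a$ and $b$. It is not null, by Lemma \ref{lem:planes}(ii), so its line meets $\cS$ only at $a$. By \eqref{eq:chord}, each of the other $q$ lines has one more point of $\cS$ if $Q(v)\neq0$, and none if $Q(v)=0$. The total is $1+q-\tau(u)$.

If $a\parallel b$ on the sphere, then $u=2a$, and $\tau(u)=0$ by Lemma \ref{lem:planes}(ii). Every direction has $B(a,v)=0$ and $Q(v)\neq0$, so $\absol{P(u)}=1$. If $a\parallel b$ on the full cone, then $a$ and $b$ lie on a null line $\ell$, and $a+u^\perp=\ell^\perp$. Lemma \ref{lem:planes}(ii) gives $\tau(u)=1$ and $\absol{P(u)}=q$.

Passing to the punctured cone removes the two pairs $(u,0)$ and $(0,-u)$ if $Q(u)=0$, and nothing otherwise. Since $Q(u)=-2B(a,b)$, Lemma \ref{lem:planes}(ii) shows that $Q(u)=0$ exactly when $a\parallel b$.
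\end{proof}

Given $f:\cS\to[0,\infty)$, we write from now on $g:=f^2$, $M:=g(\cS)$, and
\begin{equation}\label{eq:D}
D(u):=\sum_{\{(a,b),(c,d)\}\subset P(u)}\bigl(f(a)f(b)-f(c)f(d)\bigr)^2\geq0,
\end{equation}
where the sum is over the two-element subsets of $P(u)$.

\begin{proposition}\label{prop:identity}
For every $f:\cS\to[0,\infty)$,
\begin{equation}\label{eq:identity}
\cE(f)=(q+2)M^2-\sum_\Pi g(\Pi)^2-\kappa\sum_{\substack{a\neq b\\ a\parallel b}}g(a)g(b)-\sum_{u\neq0}D(u).
\end{equation}
\end{proposition}

\begin{proof}
The term $u=0$ of $\cE(f)$ is $M^2$. To each other term we apply Lagrange's identity $(\sum_{i=1}^nx_i)^2=n\sum_ix_i^2-\sum_{i<k}(x_i-x_k)^2$, and obtain
\[
\cE(f)=M^2+\sum_{a\neq b}\absol{P(a-b)}\,g(a)g(b)-\sum_{u\neq0}D(u).
\]
Insert Lemma \ref{lem:count}. Since $q+1-\tau(0)=0$, we may include the pairs $a=b$ in
\[
\sum_{a\neq b}\bigl(q+1-\tau(a-b)\bigr)g(a)g(b)=(q+1)M^2-\sum_{a,b}\tau(a-b)g(a)g(b).
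\]
The last sum equals $\sum_\Pi g(\Pi)^2$.
\end{proof}

\section{Symmetrization}\label{sec:sym}
Each of our surfaces satisfies $\cS=-\cS$. For $f:\cS\to\C$, let
\[
f_\sharp(a):=\sqrt{\tfrac12\bigl(\absol{f(a)}^2+\absol{f(-a)}^2\bigr)}.
\]
This function is even and non-negative, and it has the same $L^2$ norm as $f$.

\begin{lemma}\label{lem:sym}
We have $\cE(f)\leq\cE(f_\sharp)$. If equality holds, then $\absol{f}=f_\sharp$.
\end{lemma}

\begin{proof}
The map $(a,b)\mapsto(-b,-a)$ permutes $P(u)$. By the triangle inequality, and then Cauchy--Schwarz in each term,
\[
\Biggl|\sum_{P(u)}f(a)\overline{f(b)}\Biggr|
\leq\sum_{P(u)}\frac{\absol{f(a)f(b)}+\absol{f(-a)f(-b)}}2
\leq\sum_{P(u)}f_\sharp(a)f_\sharp(b).
\]
Square and sum over $u$. If $\cE(f)=\cE(f_\sharp)$, the second inequality is an equality term by term. The term $(a,-a)$ gives $2\absol{f(a)f(-a)}=\absol{f(a)}^2+\absol{f(-a)}^2$, that is, $\absol{f(a)}=\absol{f(-a)}$.
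\end{proof}

It therefore suffices to prove \eqref{eq:energy} for $f$ even and non-negative. We assume this in Sections \ref{sec:sphere} and \ref{sec:cone}.

\section{Proof of Theorem \ref{thm:sphere}}\label{sec:sphere}
On the sphere, the distinct parallel pairs are the pairs $(a,-a)$. Since $g$ is even, Cauchy--Schwarz gives
\begin{equation}\label{eq:sphereCS}
\sum_{\substack{a\neq b\\ a\parallel b}}g(a)g(b)=\sum_{a\in\cS}g(a)^2\geq\frac{M^2}{\absol{\cS}}.
\end{equation}
Insert this and Lemma \ref{lem:CS} into \eqref{eq:identity}, and discard the terms $D(u)$:
\[
\cE(f)\leq\Bigl(q+2-\frac{q^2+q}{q^2-q}-\frac{q}{q^2-q}\Bigr)M^2=\Bigl(q+1-\frac{3q}{q^2-q}\Bigr)M^2.
\]
Every step is an equality for constant $f$, so the constant is sharp. The modulus of maximizers is dealt with in Section \ref{sec:max}.

\section{Proof of Theorems \ref{thm:cone} and \ref{thm:full}}\label{sec:cone}

\subsection{The full cone}
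Here $\kappa=0$, so \eqref{eq:identity} and Lemma \ref{lem:CS} give
\[
\cE(f)\leq\Bigl(q+2-\frac{q^2+q}{q^2}\Bigr)M^2=\Bigl(q+1-\frac1q\Bigr)M^2,
\]
with equality for constant $f$.

\subsection{The punctured cone}
This surface is the disjoint union of the $q+1$ punctured null lines $L=\ell\setminus\{0\}$, and two of its points are parallel exactly when they lie on the same $L$. We estimate the last two terms of \eqref{eq:identity} together, one line at a time.

\begin{lemma}\label{lem:line}
Let $f$ be even and non-negative on $\cS^2_\times$, and let $L$ be a punctured null line. Then
\[
2\sum_{\substack{a,b\in L\\a\neq b}}g(a)g(b)+\sum_{u\in L}D(u)\geq\frac{2(q-2)}{q-1}\,g(L)^2.
\]
If equality holds, then $f$ is constant on $L$.
\end{lemma}

\begin{proof}
Let $T:=\{(a,b)\in L\times L:b\neq\pm a\}$. As $g$ is even,
\[
V:=\sum_{(a,b)\in T}\bigl(g(a)-g(b)\bigr)^2=\sum_{a,b\in L}\bigl(g(a)-g(b)\bigr)^2
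=2(q-2)g(L)^2-2(q-1)\sum_{\substack{a,b\in L\\a\neq b}}g(a)g(b).
\]
The inequality to be proved is thus
\begin{equation}\label{eq:goal}
\sum_{u\in L}D(u)\geq\frac{V}{q-1}.
\end{equation}
If $q=3$, then $L$ consists of two opposite points, so $f$ is constant on $L$ and $V=0$. Let $q\geq5$.

For $(a,b)\in T$ put $w(a,b):=f(a+b)f(a-b)$. By evenness, $w(a,b)=w(b,a)$. The set $P(2a)$ contains $(a,-a)$ and, for each $b$ with $(a,b)\in T$, the further pair $(b+a,b-a)$. In the definition \eqref{eq:D} of $D(2a)$, keep only the terms that compare $(a,-a)$ with one of these pairs. Summing over $a\in L$ and then symmetrizing in $a$ and $b$, we get
\begin{align*}
\sum_{u\in L}D(u)&\geq\sum_T\bigl(g(a)-w(a,b)\bigr)^2
=\frac12\sum_T\Bigl[\bigl(g(a)-w(a,b)\bigr)^2+\bigl(g(b)-w(a,b)\bigr)^2\Bigr]\\
&=\frac V4+\frac14\sum_T\bigl(g(a)+g(b)-2w(a,b)\bigr)^2.
\end{align*}
Since $q-1\geq4$, this proves \eqref{eq:goal}.

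Equality in \eqref{eq:goal} forces $g(a)+g(b)=2w(a,b)$ on $T$. The map $(a,b)\mapsto(a+b,a-b)$ permutes $T$, so $\sum_Tw(a,b)=\sum_Tf(a)f(b)$. Hence $\sum_T(f(a)-f(b))^2=0$, and the even function $f$ is constant on $L$.
\end{proof}

By Cauchy--Schwarz,
\begin{equation}\label{eq:coneCS}
\sum_Lg(L)^2\geq\frac{M^2}{q+1}.
\end{equation}
In \eqref{eq:identity}, discard the terms $D(u)$ with $Q(u)\neq0$, and apply Lemma \ref{lem:CS}, Lemma \ref{lem:line} and \eqref{eq:coneCS}:
\[
\cE(f)\leq\Bigl(q+2-\frac{q^2+q-1}{q^2-1}-\frac{2(q-2)}{q^2-1}\Bigr)M^2=\Bigl(q+1-\frac{3q-4}{q^2-1}\Bigr)M^2.
\]
Once more, every step is an equality for constant $f$.

\section{Maximizers have constant modulus}\label{sec:max}
Let $f$ be a maximizer. By Lemma \ref{lem:sym}, $f_\sharp$ is a maximizer too, and $\absol{f}=f_\sharp$. So it remains to show that an even non-negative maximizer $f$ is constant. For such an $f$, each inequality used in Section \ref{sec:sphere} or \ref{sec:cone} is an equality.

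On the sphere, equality in \eqref{eq:sphereCS} says that $g$ is constant.

On the punctured cone, $g$ is constant on each $L$ by Lemma \ref{lem:line}, and the sums $g(L)$ are all equal by \eqref{eq:coneCS}. Hence $g$ is constant.

On the full cone, equality in Lemma \ref{lem:CS} for $\Pi=\ell^\perp$ gives $g(\ell)=M/q$ for every null line $\ell$. Summing over $\ell$ yields $(q+1)M/q=M+qg(0)$, so $g(0)=M/q^2$. Now fix $\ell$. For each $u\in\ell\setminus\{0\}$ we have $D(u)=0$, so $g(a)g(a-u)$ does not depend on $a\in\ell$. Summing over $u$, we see that $g(a)\bigl(M/q-g(a)\bigr)$ does not depend on $a\in\ell$ either. Comparison with $a=0$ shows that $g(a)$ is $M/q^2$ or $(q-1)M/q^2$. The $q$ values of $g$ on $\ell$ add up to $M/q$, so all of them equal $M/q^2$.

This completes the proofs of Theorems \ref{thm:sphere}, \ref{thm:cone} and \ref{thm:full}. \qed

\end{document}
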